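\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}{Example}

\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\E{\mathbb{E}}

\begin{document}

\title[Intersecting families in thick flag complexes]{Intersecting families in thick flag complexes and generalized cluster complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if every ridge of a pure flag complex lies in at least $t+2$ facets, then every largest $t$-intersecting family of facets is a star. The number $t+2$ is best possible for every $t$. For $t\geq5$ the bound itself already holds with $t+1$ facets, which is again best possible. In particular, the Erd\H{o}s--Ko--Rado conjecture of Olarte, Santos, Spreer and Stump holds whenever every ridge lies in at least three facets, and their conjecture on generalized cluster complexes holds for all finite root systems and all $m\geq2$.
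\end{abstract}

\maketitle

\section*{Introduction}

A family of sets is $t$-intersecting if any two of its members share at least $t$ elements, and intersecting if this holds for $t=1$. The simplest examples are the stars, whose members all contain a fixed set of size $t$. The theorem of Erd\H{o}s, Ko and Rado \cite{EKR} was the first of many results saying that stars are largest. Kalai conjectured such a result for the triangulations of a convex polygon, regarded as sets of diagonals (see \cite[Conjecture~1.1]{OSSS}).

Olarte, Santos, Spreer and Stump \cite[Conjecture~1.2]{OSSS} proposed a general form of this problem. They conjectured that in a pure flag complex in which every ridge lies in at least two facets, no intersecting family of facets is larger than the largest star. They proved this in dimension at most three. The case of joins of finite sets was known from the work of Holroyd, Spencer and Talbot \cite{HST}. Two special cases are stated separately in \cite[Conjectures~1.5 and~1.6]{OSSS}: the dissections of a polygon into $(m+2)$-gons, and the generalized cluster complexes $\Delta^m(\Phi)$ of Fomin and Reading \cite{FR}. The computations reported there also suggest that stars are the only extremal families in these complexes.

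Recently Chang, Liu and Liu \cite{CLL} proved Chv\'atal's conjecture and its weighted form, and Ellis, Filmus and Friedgut \cite{EFF} found a short spectral proof. These theorems concern weights which decrease as a set grows. The counting measure on facets is not of this kind, since it gives no weight to smaller faces.

Call a pure complex $k$-thick if every ridge lies in at least $k$ facets. We show that in a $(t+2)$-thick flag complex, of any dimension, the largest $t$-intersecting families of facets are exactly the largest stars. This fails for $(t+1)$-thick complexes, for every $t$. When $t\geq5$ we show that stars are still largest in $(t+1)$-thick complexes, and this fails for $t$-thick ones. So these thresholds are the same as for words over a finite alphabet \cite{AK,FT}, although no symmetry or product structure is assumed. Both results are proved for pairs of families and for faces of any fixed size.

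For $t=1$ this proves the conjecture of \cite{OSSS}, with uniqueness, for all $3$-thick complexes. It settles the two conjectures on dissections and on generalized cluster complexes for every $m\geq2$. It falls short of the full conjecture: if some ridge lies in only two facets, as for triangulations, we prove only that an intersecting family contains at most half of the facets.

The proof deletes one vertex at a time and gives it to one of the two families, in such a way that the product of their weights does not decrease. This kind of density increment goes back to Frankl and R\"odl \cite{FRo}. We apply it to the dual pairs of \cite{OSSS}, using the exchange of a vertex across a ridge, which is also used there. What makes the increment work is that, in a dual pair, exchanging a vertex that a member cannot lose always leads out of the family.

Section~1 introduces thick weights and dual pairs. Section~2 describes how both behave when a vertex is deleted. The main inequalities, and the example showing that they are sharp, are in Section~3. Section~4 applies them to generalized cluster complexes and to two further families of complexes.

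\section{Dual pairs in flag complexes}

Throughout, $t$ is a positive integer and $\Gamma$ is a finite simple graph with vertex set $V$. We write $u\sim v$ if $u$ and $v$ are adjacent. A \emph{face} is an independent set of $\Gamma$, possibly empty. The faces form a simplicial complex, and the complexes arising in this way are the \emph{flag complexes}. A \emph{facet} is a maximal face, and the complex is \emph{pure} if all facets have the same size. In a pure complex, a \emph{ridge} is a facet with one vertex removed. We abbreviate $S\cup\{v\}$ and $S\setminus\{v\}$ to $S+v$ and $S-v$.

A \emph{weight} on $\Gamma$ is a function $\mu$ from the subsets of $V$ to the non-negative reals which vanishes outside the faces. For a family $\F$ we put $\mu(\F)=\sum_{S\in\F}\mu(S)$. The largest weight of a star is
\[s_t(\mu):=\max_{U\subseteq V,\ |U|=t}\ \sum_{S\supseteq U}\mu(S),\]
which is taken to be $0$ if $|V|<t$.

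\begin{defn}
Let $k\geq2$ be an integer.
\begin{itemize}
\item[(1)] A flag complex is \emph{$k$-thick} if it is pure and every ridge lies in at least $k$ facets.
\item[(2)] A weight $\mu$ is \emph{$k$-thick} if for every $S\subseteq V$ and every $v\in S$,
\begin{equation}\label{eq:thick}
\mu(S-v)+\sum_{u\sim v}\mu(S-v+u)\geq(k-1)\mu(S).
\end{equation}
\end{itemize}
\end{defn}

Note that \eqref{eq:thick} is trivial when $S$ is not a face. The two notions are related as follows.

\begin{prop}\label{prop:uniform}
If the complex of faces of $\Gamma$ is $k$-thick, then for every $l$ the indicator function of the faces of size $l$ is a $k$-thick weight.
\end{prop}

\begin{proof}
Let $S$ be a face of size $l$, let $v\in S$, and choose a facet $T\supseteq S$. There are at least $k-1$ vertices $u\notin T$ such that $T-v+u$ is a facet. Each of them is adjacent to $v$, since otherwise $T+u$ would be a face. For each of them $S-v+u$ is a face of size $l$.
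\end{proof}

\begin{rem}
If $\Gamma$ has no edges, then \eqref{eq:thick} reads $\mu(S-v)\geq(k-1)\mu(S)$. In this case the $2$-thick weights are the decreasing weights considered in \cite{CLL,EFF}, and the product measure with bias $p$ is $k$-thick when $p\leq1/k$.
\end{rem}

For a family $\G$ of faces, let $\G^*$ be the family of all faces $S$ with $|S\cap B|\geq t$ for every $B\in\G$. For $t=1$, part (2) of the next definition is \cite[Definition~2.1]{OSSS}.

\begin{defn}
Let $\F$ and $\G$ be families of faces.
\begin{itemize}
\item[(1)] The pair $(\F,\G)$ is \emph{cross $t$-intersecting} if $\F\subseteq\G^*$. The family $\F$ is \emph{$t$-intersecting} if $(\F,\F)$ is cross $t$-intersecting.
\item[(2)] The pair $(\F,\G)$ is a \emph{dual pair} if $\F=\G^*$ and $\G=\F^*$.
\item[(3)] A vertex $v$ is \emph{pivotal} in a member $S$ of $\F$ if $v\in S$ and $S-v\notin\F$. We denote by $\F_v$ the family of members in which $v$ is pivotal.
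\end{itemize}
\end{defn}

Since $\G\subseteq\G^{**}$ and $\G^{***}=\G^*$, every cross $t$-intersecting pair $(\F,\G)$ is contained in the dual pair $(\G^*,\G^{**})$. Both parts of a dual pair are closed under passing to larger faces. They also have the following property, on which the rest of the paper depends.

\begin{prop}\label{prop:exchange}
Let $(\F,\G)$ be a dual pair and let $S\in\F_v$. Then $S-v+u\notin\F$ for every $u\sim v$.
\end{prop}

\begin{proof}
Since $S-v\notin\G^*$, there is $B\in\G$ with $|(S-v)\cap B|<t$. As $|S\cap B|\geq t$, we have $v\in B$. Since $B$ is a face, $u\notin B$. Hence $|(S-v+u)\cap B|<t$.
\end{proof}

\section{Compatibility with deletion of vertices}

In this section we fix a vertex $v$. A weight $\mu$ on $\Gamma$ induces a weight $\mu^v$ on $\Gamma-v$, given by
\[\mu^v(R):=\mu(R)+\mu(R+v).\]
Thus the $\mu^v$-weight of a family is the $\mu$-weight of the faces $S$ for which $S-v$ belongs to that family.

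\begin{lem}\label{lem:delete}
The weights $\mu$ and $\mu^v$ have the same total mass, and $s_t(\mu^v)\leq s_t(\mu)$. If $\mu$ is $k$-thick, then so is $\mu^v$.
\end{lem}

\begin{proof}
If $v\notin U$, then the faces containing $U$ have the same weight for $\mu$ and for $\mu^v$. This gives the first two assertions.

Let $w\in S\subseteq V-v$ and put $R=S-w$. We have to show that
\[\mu^v(R)+\sum_{u\sim w,\ u\neq v}\mu^v(R+u)\geq(k-1)\bigl(\mu(S)+\mu(S+v)\bigr).\]
If $v$ is not adjacent to $w$, this is the sum of the inequalities \eqref{eq:thick} for $(S,w)$ and for $(S+v,w)$. If $v\sim w$, then $\mu(S+v)=0$. The inequality then follows from \eqref{eq:thick} for $(S,w)$, because the term $\mu(R+v)$ is part of $\mu^v(R)$.
\end{proof}

For a family $\F$ of faces of $\Gamma$, we define two families of faces of $\Gamma-v$:
\begin{align*}
\F^+&:=\{R \text{ a face of }\Gamma-v\mid R\supseteq S-v\text{ for some }S\in\F\},\\
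\F^-&:=\{R\in\F\mid v\notin R\}.
\end{align*}

\begin{thm}\label{thm:reduce}
Let $(\F,\G)$ be a dual pair. Then $(\F^+,\G^-)$, $(\F^-,\G^+)$ and $(\F^-,\G^-)$ are cross $t$-intersecting. Moreover, for every $k$-thick weight $\mu$,
\[\mu^v(\F^-)=\mu(\F)-\mu(\F_v)\quad\text{and}\quad\mu^v(\F^+)\geq\mu(\F)+(k-1)\mu(\F_v).\]
\end{thm}

\begin{proof}
If $S\in\F$ and $B\in\G^-$, then $(S-v)\cap B=S\cap B$. So $(\F^+,\G^-)$ is cross $t$-intersecting. The other two pairs are treated by symmetry and by the inclusion $\F^-\subseteq\F^+$.

A face $S$ satisfies $S-v\in\F^-$ if and only if $S\in\F\setminus\F_v$. This gives the equality.

For the inequality, note first that $S-v\in\F^+$ for all $S\in\F$. Now consider the faces of the form $S-v$ or $S-v+u$, where $S\in\F_v$ and $u\sim v$. They avoid $v$ and belong to $\F^+$. None of them lies in $\F$, by the definition of $\F_v$ and Proposition~\ref{prop:exchange}. They are pairwise distinct: as $S$ contains no neighbour of $v$, we recover $S$ from any of them by removing the neighbour of $v$, if there is one, and adding $v$. By \eqref{eq:thick}, their total weight is at least $(k-1)\mu(\F_v)$.
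\end{proof}

For $k=2$ the gain on one side only matches the loss on the other. This still gives a bound for the sum.

\begin{cor}\label{cor:half}
Let $\mu$ be a $2$-thick weight and let $(\F,\G)$ be cross $1$-intersecting. Then $\mu(\F)+\mu(\G)$ is at most the total mass of $\mu$. In particular, an intersecting family of facets of a $2$-thick flag complex contains at most half of the facets.
\end{cor}

\begin{proof}
We use induction on $|V|$. If $V$ is empty, the only face cannot lie in both families. Otherwise we may assume that $(\F,\G)$ is a dual pair and, by symmetry, that $\mu(\F_v)\geq\mu(\G_v)$. Then $\mu^v(\F^+)+\mu^v(\G^-)\geq\mu(\F)+\mu(\G)$ by Theorem~\ref{thm:reduce}, and the induction hypothesis applies by Lemma~\ref{lem:delete}. The last assertion follows from Proposition~\ref{prop:uniform}.
\end{proof}

\section{The product inequality}

We first treat the dual pairs for which no deletion is useful. In these, every vertex is pivotal in most members, and the graph has no edges.

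Until the end of Proposition~\ref{prop:terminal} we assume that $\Gamma$ has $r>t$ vertices and no edges, that $\mu$ is $k$-thick, and that $(\F,\G)$ is a dual pair with $\mu(\F)>0$ and $\G\neq\emptyset$. Then every member of $\F$ has at least $t$ elements. Let $j(S)$ be the number of pivotal vertices in $S\in\F$, and let $\E$ denote the $\mu$-weighted average over $\F$. We put
\[x_v:=\mu(\F_v)/\mu(\F),\qquad\text{so that}\qquad\E j=\sum_{v\in V}x_v.\]

\begin{lem}\label{lem:average}
We have $\binom rt s_t(\mu)\geq\mu(\F)\,\E\psi$, where
\[\psi(S):=\binom{|S|}{t}+\frac{(k-1)\,j(S)}{r-|S|+1}\binom{|S|-1}{t}.\]
\end{lem}

\begin{proof}
Summing the weights of all stars gives
\[\binom rt s_t(\mu)\geq\sum_{R\subseteq V}\mu(R)\binom{|R|}{t}.\]
The sets $R\in\F$ contribute the first term of $\psi$. If $R\notin\F$, then $R\neq V$, and averaging \eqref{eq:thick} over the vertices outside $R$ gives
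\begin{equation}\label{eq:share}
\mu(R)\geq\frac{k-1}{r-|R|}\sum_{v\notin R,\ R+v\in\F}\mu(R+v).
\end{equation}
A member $S$ occurs on the right for exactly $j(S)$ sets $R$, each of size $|S|-1$. This gives the second term.
\end{proof}

For real $j$, let $\binom jl$ be the usual polynomial if $j\geq l-1$, and $0$ otherwise. On $[0,r]$ define
\[\varphi(j):=\binom jt+\frac{(k-1)(t+1)}{r-j+1}\binom j{t+1}.\]
For $j\geq t$ this equals $\binom jt\bigl(1+(k-1)(j-t)/(r-j+1)\bigr)$. Since $|S|\geq j(S)$, we have $\psi(S)\geq\varphi(j(S))$. The function $\varphi$ is built by sums and products from non-negative, non-decreasing convex functions. So it is convex, and it is strictly increasing on $[t,r]$. Hence, if $\E j>j_0\geq t$, then
\begin{equation}\label{eq:jensen}
\E\psi>\varphi(j_0).
\end{equation}
If moreover $j_0=i+\theta$, where $i$ is an integer with $t\leq i<r$ and $0\leq\theta\leq1$, then
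\begin{equation}\label{eq:chord}
\E\psi>(1-\theta)\varphi(i)+\theta\varphi(i+1).
\end{equation}
Indeed, at every integer $\varphi$ lies on or above the line through its values at $i$ and $i+1$.

\begin{lem}\label{lem:small}
If $x_v>t/(t+1)$ for all $v\in V$, then $\F$ has no member of size $t$.
\end{lem}

\begin{proof}
Suppose that $U\in\F$ has size $t$, and choose $u\notin U$. By the union bound, there is $S\in\F$ in which all $t+1$ vertices of $U+u$ are pivotal. Then $S-u\notin\F$, although $S-u\supseteq U$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:terminal}
If $k=t+2$ and $x_v>t/(t+1)$ for all $v\in V$, then $\mu(\F)<s_t(\mu)$.
\end{prop}

\begin{proof}
Put $z=r/(t+1)\geq1$ and $j_0=tz$, so that $\E j>j_0$. If $j_0<t+2$, then $r<t+3+2/t$. So the five cases below are exhaustive. In the first four we show that $\E\psi>\binom rt$, which suffices by Lemma~\ref{lem:average}.

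\begin{enumerate}
\item Let $j_0\geq t+2$, that is, $(z-1)/(z+1)\geq1/(t+1)$. We have
\[\frac{\varphi(j_0)}{\binom rt}=\Bigl(1+t(t+1)\frac{z-1}{z+1}\Bigr)\prod_{i=0}^{t-1}\frac{tz-i}{(t+1)z-i}.\]
The first factor is at least $t+1$. Each factor of the product is non-decreasing in $z$, and at $z=1$ the product equals $1/(t+1)$. So \eqref{eq:jensen} gives the claim.

\item Let $r\leq t+2$. By Lemma~\ref{lem:small}, every member other than $V$ has size $t+1=r-1$, and all its vertices are pivotal. For such a member,
\[\psi(S)=(t+1)(t+3)/2>\binom rt.\]
Also $\psi(V)\geq\binom rt$, with strict inequality if $j(V)>0$. Since $\E j>0$, the claim follows.

\item Let $r=t+3$ and $t\geq2$. Then $j_0=t+1+\frac{t-1}{t+1}$, and
\[\varphi(t+1)=\frac{(t+1)(t+4)}3,\qquad\varphi(t+2)=\frac{(t+1)(t+2)^2}2.\]
By \eqref{eq:chord},
\[\E\psi>\frac{2(t+4)}3+\frac{(t-1)(t+2)^2}2=\binom rt+\frac{2t^3+3t^2-7t-2}6>\binom rt.\]

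\item Let $t=1$ and $r=5$. Then $j_0=5/2$, $\varphi(2)=3$ and $\varphi(3)=7$. So $\E\psi>5$ by \eqref{eq:chord}.

\item Let $t=1$ and $r=4$. Since $\E j>2$, some member has three pivotal vertices. No two of these form a member, so every member of size two contains the fourth vertex $v$. By Lemma~\ref{lem:small}, no singleton is a member.

We repeat the count in Lemma~\ref{lem:average}, but for singletons we replace \eqref{eq:share} by the inequalities $\mu(\{u\})\geq2\mu(\{u,v\})$, one for each member $\{u,v\}$. The lemma then holds with $\psi(S)=4$ for the members of size two. For members of size three and four, $\psi(S)$ equals $3+2j(S)$ and $4+6j(S)$ respectively. So $\psi(S)\geq2j(S)$ for all members, and $4s_1(\mu)\geq2\mu(\F)\,\E j>4\mu(\F)$.\qedhere
\end{enumerate}
\end{proof}

From now on $\Gamma$ is arbitrary again.

\begin{thm}\label{thm:main}
Let $\mu$ and $\nu$ be $(t+2)$-thick weights on $\Gamma$, and let $(\F,\G)$ be a cross $t$-intersecting pair. Then
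\[\mu(\F)\,\nu(\G)\leq s_t(\mu)\,s_t(\nu).\]
If the two sides are equal and positive, then there is a set $U$ of size $t$ which is contained in every $S\in\F$ with $\mu(S)>0$ and in every $B\in\G$ with $\nu(B)>0$.
\end{thm}

\begin{proof}
Write $a=\mu(\F)$ and $b=\nu(\G)$. We prove by induction on $r=|V|$ that $U$ exists whenever
\begin{equation}\label{eq:large}
ab>0\quad\text{and}\quad ab\geq s_t(\mu)s_t(\nu).
\end{equation}
The existence of $U$ implies $a\leq s_t(\mu)$ and $b\leq s_t(\nu)$, so both assertions will follow.

We may enlarge $(\F,\G)$ to a dual pair. Both families are non-empty, so all their members have at least $t$ elements. If $r=t$ we take $U=V$. Let $r>t$, and put
\[x_v=\mu(\F_v)/a,\qquad y_v=\nu(\G_v)/b.\]

Suppose first that $x_v=y_v=0$ for some $v$. By Lemma~\ref{lem:delete} and Theorem~\ref{thm:reduce}, the pair $(\F^-,\G^-)$ satisfies \eqref{eq:large} for $\mu^v$ and $\nu^v$. Let $U$ be given by the induction hypothesis. If $S\in\F$ and $\mu(S)>0$, then $S-v\in\F^-$ and $\mu^v(S-v)>0$, so $U\subseteq S$. The same argument applies to $\G$, and we are done. It remains to show that no other case occurs.

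Suppose that for some $v$ the numbers $x=x_v$ and $y=y_v$ are not both zero, and that one of them is at most $t/(t+1)$. By symmetry, let $x\geq y$. Put $a'=\mu^v(\F^+)$ and $b'=\nu^v(\G^-)$. By Theorem~\ref{thm:reduce}, we have $a'>a$ and
\begin{align*}
\frac{a'b'}{ab}&\geq\bigl(1+(t+1)x\bigr)(1-y)\\
&=1+y\bigl(t-(t+1)y\bigr)+(t+1)(x-y)(1-y)\geq1.
\end{align*}
So the induction hypothesis applies to $(\F^+,\G^-)$, and gives $a'\leq s_t(\mu)$ and $b'\leq s_t(\nu)$. In particular $a<s_t(\mu)$. By \eqref{eq:large} we also get $a'b'=ab$, which forces $x=y$. Hence the same argument applies with the two families exchanged, and $b<s_t(\nu)$. This contradicts \eqref{eq:large}.

Finally, suppose that $x_v,y_v>t/(t+1)$ for all $v$. Since $t/(t+1)\geq1/2$, any two vertices lie in a common member of $\F$. So $\Gamma$ has no edges. Proposition~\ref{prop:terminal} gives $a<s_t(\mu)$ and $b<s_t(\nu)$, which again contradicts \eqref{eq:large}.
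\end{proof}

When $t$ is not small, the inequality holds with one unit of thickness less.

\begin{thm}\label{thm:critical}
Let $t\geq5$, let $\mu$ and $\nu$ be $(t+1)$-thick weights on $\Gamma$, and let $(\F,\G)$ be a cross $t$-intersecting pair. Then $\mu(\F)\,\nu(\G)\leq s_t(\mu)\,s_t(\nu)$.
\end{thm}

\begin{proof}
Take a counterexample with $r=|V|$ minimal, and enlarge it to a dual pair. Both families have positive weight, and $c:=r-t$ is positive. Define $x_v$ and $y_v$ as above. By minimality, Lemma~\ref{lem:delete} and Theorem~\ref{thm:reduce},
\begin{equation}\label{eq:stuck}
(1+tx_v)(1-y_v)<1\quad\text{and}\quad(1+ty_v)(1-x_v)<1
\end{equation}
for every $v$. The smaller number $y$ among $x_v,y_v$ therefore satisfies $(1+ty)(1-y)<1$. Hence $x_v,y_v>1-1/t$, and $\Gamma$ has no edges. We use $\psi$ and $\varphi$ with $k=t+1$ and show that $\E\psi\geq\binom rt$. By Lemma~\ref{lem:average} this gives $\mu(\F)\leq s_t(\mu)$. By symmetry $\nu(\G)\leq s_t(\nu)$, which is a contradiction.

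\begin{enumerate}
\item Let $c\leq2$. Suppose that $\F$ has a member $U$ of size $t$. Then every member of $\G$ contains $U$, and each vertex of $U$ is pivotal in it. Since $y_u>1/2$ for all $u$, the at most two vertices outside $U$ are pivotal in a common member of $\G$. This member is $V$, and all its vertices are pivotal, so $\G=\{V\}$. Thus $y_v=1$ for all $v$, and \eqref{eq:stuck} gives $x_v>t/(t+1)$. This contradicts Lemma~\ref{lem:small}.

So every member $S\neq V$ of $\F$ has size $t+1=r-1$, and all its vertices are pivotal. Then $\psi(S)=(t+1)(t+2)/2=\binom rt$. Also $\psi(V)\geq\binom rt$.

\item Let $c\geq t$, and put $z=r/t\geq2$. Then $\E j>j_0:=(t-1)z$, and
\[\frac{\varphi(j_0)}{\binom rt}=\Bigl(1+t\,\frac{(t-1)z-t}{z+1}\Bigr)\prod_{i=0}^{t-1}\frac{(t-1)z-i}{tz-i}.\]
All factors are non-decreasing in $z$. The value at $z=2$ is
\[\Bigl(1+\frac{t(t-2)}3\Bigr)\frac{t-1}{4t-2}\geq6\cdot\frac29>1,\]
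so the claim follows from \eqref{eq:jensen}.

\item Let $3\leq c<t$. Then $\E j>r-1-c/t$, and \eqref{eq:chord} gives
\[\frac{\E\psi}{\binom rt}>\frac{t-c}{t}\cdot\frac cr\Bigl(1+\frac{t(c-1)}2\Bigr)+\frac ct\cdot\frac{c(c-1)}{r(r-1)}\Bigl(1+\frac{t(c-2)}3\Bigr).\]
The first summand exceeds $\binom c2\frac{t-c}{t+c}$, which increases with $t$. This quantity is at least $1$ for $(t,c)=(6,3),(6,4),(7,5)$, and for $t=c+1$ when $c\geq6$. The remaining pairs are $(5,3)$, $(5,4)$ and $(6,5)$. For these, the right-hand side equals $15/14$, $4/3$ and $45/22$ respectively.\qedhere
\end{enumerate}
\end{proof}

\begin{rem}
For a product measure with bias $p\leq1/(t+1)$, the inequality was proved by Frankl, Lee, Siggers and Tokushige \cite{FLST} for $t\geq14$, and by Zhang and Wu \cite{ZW} for $t\geq3$.
\end{rem}

We now return to complexes.

\begin{cor}\label{cor:flag}
Let $\Delta$ be a $k$-thick flag complex with facets of size $d$, and let $t\leq l\leq d$. Let $M$ be the largest number of faces of size $l$ containing a common set of size $t$. Let $(\F,\G)$ be a cross $t$-intersecting pair of families of faces of size $l$.
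\begin{enumerate}
\item If $k\geq t+2$, then $|\F||\G|\leq M^2$. Equality holds only if $\F=\G$ consists of all faces of size $l$ containing some set of size $t$.
\item If $t\geq5$ and $k=t+1$, then $|\F||\G|\leq M^2$.
\end{enumerate}
In particular, the largest intersecting families of facets of a $3$-thick flag complex are exactly the largest stars of vertices.
\end{cor}

\begin{proof}
Apply Theorems~\ref{thm:main} and~\ref{thm:critical} to the weight in Proposition~\ref{prop:uniform}. If equality holds in (1), then both families lie in one star. This star has at most $M$ members, so both are equal to it.
\end{proof}

The following standard family shows that neither threshold can be lowered.

\begin{exm}
Let $\Gamma$ be the disjoint union of $t+2$ complete graphs on $k$ vertices. Its complex is $k$-thick, the facets are the words in $\{1,\dots,k\}^{t+2}$, and $M=k^2$. The words with at least $t+1$ letters equal to $1$ form a $t$-intersecting family of size $(t+2)(k-1)+1$, which is not contained in a star. This size equals $M$ if $k=t+1$, and exceeds $M$ if $k=t\geq2$.
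\end{exm}

Thus the only values for which it is left undecided here whether stars are largest in all $k$-thick flag complexes are $k=t+1$ with $t\leq4$.

\section{Generalized cluster complexes}

\subsection{Arbitrary finite type}

Let $\Phi$ be a finite root system, not necessarily crystallographic, and let $m\geq1$. The generalized cluster complex $\Delta^m(\Phi)$ consists of the sets of pairwise compatible coloured almost positive roots, so it is a flag complex. Its facets are called \emph{$m$-clusters}. We need only the following fact about it.

\begin{prop}[{\cite[Section~3]{FR}}]\label{prop:FR}
Every facet of $\Delta^m(\Phi)$ has size equal to the rank of $\Phi$, and every ridge lies in exactly $m+1$ facets.
\end{prop}

\begin{thm}\label{thm:cluster}
Let $t$ be at most the rank of $\Phi$. If $m\geq t+1$, then every largest $t$-intersecting family of $m$-clusters consists of all $m$-clusters containing $t$ fixed coloured roots. If $m=t\geq5$, then some largest family is of this form.
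\end{thm}

\begin{proof}
By Proposition~\ref{prop:FR}, the complex $\Delta^m(\Phi)$ is $(m+1)$-thick. So Corollary~\ref{cor:flag} applies with $\F=\G$.
\end{proof}

The case $t=1$ is \cite[Conjecture~1.6]{OSSS} for all $m\geq2$, together with the uniqueness suggested there.

\subsection{Dynkin type A}

Let $n\geq2$ and let $P$ be a convex polygon with $mn+2$ vertices. The $m$-clusters of type $A_{n-1}$ are identified in \cite[Section~5]{FR} with the dissections of $P$ into $n$ cells having $m+2$ sides each. The vertices of the complex are the diagonals which occur in such dissections. The number of dissections is the Fuss--Catalan number
\[c_n=\frac1{mn+1}\binom{(m+1)n}{n}.\]

\begin{lem}\label{lem:fuss}
For $i,j\geq1$ we have $c_ic_j\leq c_{i+j-1}$, with strict inequality if $i,j\geq2$.
\end{lem}

\begin{proof}
The ratio
\[\rho_n:=\frac{c_{n+1}}{c_n}=(m+1)\prod_{l=1}^m\frac{(m+1)n+l}{mn+l+1}\]
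is strictly increasing in $n$, since each fraction is. As $c_1=1$, we have $c_i=\rho_1\cdots\rho_{i-1}$ and $c_{i+j-1}/c_j=\rho_j\cdots\rho_{i+j-2}$. The claim follows by comparing these products.
\end{proof}

\begin{thm}
Let $t\leq n-1$, and assume that $m\geq t+1$ or $m=t\geq5$. The largest size of a family of dissections of $P$ into $(m+2)$-gons, any two of which share at least $t$ diagonals, is $c_{n-t}$. For $t=1$ and $m\geq2$, the extremal families are exactly those consisting of all dissections which contain a fixed diagonal cutting off a single cell.
\end{thm}

\begin{proof}
A face of size $t$ cuts $P$ into $t+1$ polygons, which hold $n_0,\dots,n_t\geq1$ cells with $n_0+\dots+n_t=n$. Its star has $c_{n_0}\cdots c_{n_t}$ members. By Lemma~\ref{lem:fuss} this is at most $c_{n-t}$, with equality if and only if at most one $n_i$ exceeds $1$. Such a face is obtained by cutting off $t$ cells in succession. The result now follows from Theorem~\ref{thm:cluster}.
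\end{proof}

This proves \cite[Conjecture~1.5]{OSSS} for all $m\geq2$.

\subsection{Other thick complexes}

\begin{exm}
The chains of non-zero proper subspaces of $\mathbb{F}_q^{\,n}$ form a $(q+1)$-thick flag complex, whose facets are the complete flags. Let $t\leq\min\{q,n\}-1$. By Corollary~\ref{cor:flag}, every largest family of complete flags, any two of which share $t$ non-zero proper subspaces, consists of all refinements of one chain of $t$ such subspaces.
\end{exm}

\begin{exm}
Let $t\leq d<n$, and join two points of $\{1,\dots,d\}\times\{1,\dots,n\}$ if they agree in a coordinate. The facets are the injections from $\{1,\dots,d\}$ to $\{1,\dots,n\}$, and the complex is $(n-d+1)$-thick. So for $n\geq d+t+1$, a family of injections, any two of which agree in at least $t$ points, has at most $(n-t)!/(n-d)!$ members. Equality holds only for the families defined by prescribing $t$ values.
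\end{exm}

\end{document}
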